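\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Escape to infinity in finite time:\\ a short proof of a theorem of Langley}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langley proved that, for a transcendental entire function $f$, almost no trajectory of $\dot z = f(z)$ reaches infinity in finite time. A short proof is given here, based on the univalence of the flow at a fixed time. It requires neither the continuation of $\int dz/f(z)$ nor any discussion of periodic trajectories. Shorter proofs are also given for his two theorems on logarithmic singularities, which concern a question of Rubel and the antiholomorphic flow.
\end{abstract}

\section{Introduction}

Let $f$ be an entire function and consider the flow
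\begin{equation}
\label{flow}
\dot z = f(z).
\end{equation}
For $a \in \C$, let $\zeta_a(t)$ be the solution with $\zeta_a(0) = a$, and let $[0, T(a))$ be its maximal forward interval of existence. The trajectory through $a$ \textit{tends to infinity in finite increasing time} if $T(a) < \infty$ and $\zeta_a(t) \to \infty$ as $t \uparrow T(a)$.

Langley showed in \cite{La17} that every transcendental $f$ has infinitely many such trajectories, and in \cite{La22} that some $f$ have uncountably many. The main theorem of \cite{La22} says that they nevertheless meet a transversal to the flow in a null set.

\begin{thm}[{\cite[Theorem 1.2]{La22}}]
\label{main}
Let $f$ be transcendental entire, let $f(z_0) \neq 0$, and put
$$
F(z) = \int_{z_0}^z \frac{du}{f(u)}
$$
near $z_0$. For small $\delta > 0$, denote by $Y_\delta$ the set of those $y \in (-\delta, \delta)$ for which the trajectory of (\ref{flow}) through $F^{-1}(iy)$ tends to infinity in finite increasing time. Then $Y_\delta$ has Lebesgue measure zero.
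\end{thm}

The proof in \cite{La22} begins by constructing a single coordinate on the whole region swept out by the trajectories which leave the transversal. Periodic trajectories are cut after one period, and results from \cite{BT,La17} are used to describe the resulting lifetimes. The lifetime is then shown to be lower semi-continuous, the region to be simply connected, and $F$ to have a univalent continuation to it. Finally, the length--area proof of the Gross star theorem \cite{Nev} is applied to the arcs in which large circles meet the region.

The proof below removes this construction. Only the last $\delta$ units of time before escape matter, and these are covered by carrying one small square forward by the flow for a fixed time $n\delta$. The resulting map of the square is univalent wherever it is defined, simply because solutions of (\ref{flow}) are unique. It is irrelevant whether the images for different $n$ overlap, or what shape they have.

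The length--area principle is retained from Gross and Langley, in the form of Lemma \ref{lem}. No novelty is claimed for that lemma, which is proved in full with the standard metric showing that the curves tending to a point have modulus zero (compare \cite{Fug}). A related idea appears in work of Ivrii and Kreitner \cite{IK}, who use the Jacobian of a holomorphic flow and the Cauchy--Schwarz inequality to exclude finite lifetimes for random functions on the disc.

Two further results of \cite{La22}, independent of Theorem \ref{main}, can also be shortened. If $f$ is meromorphic in the plane, then $f^{-1}$ has a \textit{logarithmic singularity over $\infty$} when, for some $M > 0$, a branch of $\log f$ maps a pole-free component $U$ of $\{ |f| > M \}$ conformally onto $H = \{ {\rm Re}\, v > \log M \}$. The sets $\{ z \in U : |f(z)| > M' \}$, $M' \geq M$, are the neighbourhoods of the singularity. Every transcendental entire function in the Eremenko--Lyubich class \cite{EL} has such a singularity. For this class, the next theorem answers Rubel's question whether $f$ and $f'$ must tend to infinity along a common path.

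\begin{thm}[{\cite[Theorem 1.7]{La22}}]
\label{rubel}
Suppose that $f$ is transcendental and meromorphic in the plane, that $f^{-1}$ has a logarithmic singularity over $\infty$, and that $D \in \R$. Then a neighbourhood of the singularity contains a path $\gamma$ tending to infinity, on which $f - iD$ is real, positive and increasing, such that
\begin{equation}
\label{growth}
\lim_{z \to \infty,\, z \in \gamma} \frac{\log |f^{(m)}(z)|}{\log |z|} = +\infty
\quad \hbox{and} \quad
\int_\gamma |f^{(m)}(z)|^{-c} \, |dz| < \infty
\end{equation}
for all integers $m \geq 0$ and all $c > 0$.
\end{thm}

The integral in (\ref{growth}) expresses convergence at infinity, which is what the estimates in \cite{La22} give: an initial arc containing any zeros of $f^{(m)}$ on $\gamma$ is to be omitted. Such zeros can occur for only countably many $D$.

\begin{thm}[{\cite[Theorem 1.5]{La22}}]
\label{anti}
Suppose that $G$ and $g = G'$ are transcendental and meromorphic in the plane, and that one of $G^{-1}$, $g^{-1}$ has a logarithmic singularity over $\infty$. Then every neighbourhood of the singularity contains pairwise disjoint trajectories $\gamma_Y$, $Y \in \R$, of $\dot z = \overline{g(z)}$, all tending to infinity in finite increasing time.
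\end{thm}

Theorem \ref{main} is proved in \S\ref{pfmain}, which is independent of the rest of the paper, and Theorems \ref{rubel} and \ref{anti} in \S\ref{pfrubel} and \S\ref{pfanti}. The examples in \cite{La22}, including its Theorem 1.3, are not revisited.

\section{Proof of Theorem \ref{main}}\label{pfmain}

\begin{lem}
\label{lem}
Let $\psi$ be holomorphic and injective on an open set $\Omega \subseteq \C$. Let $E$ be the set of real $y$ for which $\Omega$ contains a segment $\{ x + iy : 0 \leq x < b \}$, where $0 < b < \infty$, with $\psi(x+iy) \to \infty$ as $x \uparrow b$. Then $E$ has measure zero.
\end{lem}
\textit{Proof.} Let $\rho(z) = 1/(|z| \log |z|)$ for $|z| > e$, and $\rho(z) = 0$ otherwise. Put $\sigma = \rho(\psi) |\psi'|$ on $\Omega$ and $\sigma = 0$ elsewhere. Since $\psi$ is injective,
$$
\iint_\C \sigma^2 \, dx \, dy = \iint_{\psi(\Omega)} \rho^2 \, dx \, dy \leq 2\pi \int_e^\infty \frac{dr}{r (\log r)^2} = 2\pi ,
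$$
and so $\int_\R \sigma(x+iy)^2 \, dx$ is finite for almost every $y$. But if $y \in E$ then, as $x \uparrow b$, the function $\log \log |\psi(x+iy)|$ tends to infinity, and its derivative is at most $\sigma(x+iy)$. Hence
$$
\infty = \left( \int_0^b \sigma(x+iy) \, dx \right)^2 \leq b \int_\R \sigma(x+iy)^2 \, dx .
$$
\hfill$\Box$
\vspace{.1in}

To prove the theorem, take $\delta$ so small that the local inverse $h = F^{-1}$, with $h(0) = z_0$, is univalent on the square $Q = \{ x+iy : |x| < \delta, \, |y| < \delta \}$. Since $h' = f(h)$, each path $x \mapsto h(x+iy)$ solves (\ref{flow}).

For fixed $t \geq 0$, the set $\{ a : T(a) > t \}$ is open and $a \mapsto \zeta_a(t)$ is holomorphic on it. This is the usual theorem on dependence on initial values \cite[Chapter 1]{CL}. The map is also injective, because two solutions which agree at time $t$ agree at time $0$. Therefore, for $n = 0, 1, 2, \ldots$, the function
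$$
\psi_n(w) = \zeta_{h(w)}(n\delta)
$$
is holomorphic and injective on the open set $\Omega_n = \{ w \in Q : T(h(w)) > n\delta \}$. Let $E_n$ be the null set which Lemma \ref{lem} associates with $\psi_n$.

Now let $y \in Y_\delta$ and $a = h(iy)$, and write $T(a) = n\delta + b$, with $n \geq 0$ an integer and $0 < b \leq \delta$. For $0 \leq x < b$, the point $h(x+iy) = \zeta_a(x)$ has lifetime $T(a) - x > n\delta$. Thus $x + iy \in \Omega_n$ and
$$
\psi_n(x+iy) = \zeta_a(n\delta + x) \to \infty \quad \hbox{as } x \uparrow b .
$$
This says that $y \in E_n$. Hence $Y_\delta \subseteq \bigcup_{n \geq 0} E_n$, and $Y_\delta$ has measure zero.
\hfill$\Box$
\vspace{.1in}

\noindent\textit{Remark.} The proof applies unchanged to any $f$ holomorphic on an open subset of $\C$, and so to meromorphic $f$. Moreover, countably many of the sets $h(Q)$ cover $\{ f \neq 0 \}$, so the trajectories in question together have zero area.

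\section{Proof of Theorem \ref{rubel}}\label{pfrubel}

The coordinate, the distortion estimate and the path are those of \cite{La22}. The nested sectors and the Poisson--Jensen formula used there are replaced by an asymptotic formula of Wiman--Valiron type.

Let $\phi : H \to U$ be the inverse of $\log f$, so that $f(\phi(v)) = e^v$. No pole of $f$ lies on $\partial U$, since otherwise $U$ would contain a punctured disc about it, on which $\log f$ has no single-valued branch. Thus $f$ is bounded on bounded subsets of $U$, and
\begin{equation}
\label{tract}
\phi(v) \to \infty, \qquad p(v) := \frac{\phi''(v)}{\phi'(v)} \to 0, \qquad \hbox{uniformly as } {\rm Re}\, v \to +\infty .
\end{equation}
The second limit follows from Bieberbach's inequality $|a_2| \leq 2$ for normalised univalent functions \cite[Chapter 1]{Hay}, which gives $|p(v)| \leq 4/({\rm Re}\, v - \log M)$.

Set $A_m(v) = e^{-v} \phi'(v)^m f^{(m)}(\phi(v))$. Differentiation yields
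$$
A_0 = 1, \qquad A_{m+1} = (1 - mp) A_m + A_m' .
$$
If $A_m \to 1$ uniformly as ${\rm Re}\, v \to +\infty$, then $A_m' \to 0$ by Cauchy's estimate on discs of radius $1$, and so $A_{m+1} \to 1$. By induction, $f^{(m)}(\phi(v)) \sim e^v \phi'(v)^{-m}$ for every $m \geq 0$.

Define $\gamma$ by $z(t) = \phi(v(t))$, where $v(t)$ is the principal logarithm of $t + iD$ and $t \geq t_0 > M$. Then $f(z(t)) - iD = t$, and $z(t) \to \infty$ by (\ref{tract}). The derivative of $\log \phi'(v(t))$ is $p(v(t))/(t+iD) = o(1/t)$. Hence $|\phi'(v(t))| = t^{o(1)}$, and so
$$
|f^{(m)}(z(t))| = t^{1+o(1)}, \qquad |z'(t)| = t^{-1+o(1)} \qquad \hbox{as } t \to \infty .
$$
Integrating the second estimate gives $0 < \log |z(t)| = o(\log t)$ for large $t$, which proves the first part of (\ref{growth}). The second part holds because its integrand, with respect to $t$, is $t^{-1-c+o(1)}$.
\hfill$\Box$

\section{Proof of Theorem \ref{anti}}\label{pfanti}

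In \cite{La22} the two cases are treated separately, the second by means of a lemma imported from an earlier paper. Here one trapping region serves for both.

Define $\phi$ and $p$ as in \S\ref{pfrubel}, using whichever function has the singularity, and let $k = 0$ if this is $G$ and $k = 1$ if it is $g$. In both cases $g(\phi) \phi' = e^\Psi$, where $\Psi = v + k \log \phi'$. With $z = \phi(v)$, $s = {\rm Re}\, v$ and $\theta = {\rm Im}\, \Psi$, the flow becomes
$$
\dot v = r e^{-i\theta}, \qquad r = e^s |\phi'(v)|^{k-2} .
$$
By (\ref{tract}), choose $S > \log M$ so large that, for $s \geq S$, the point $\phi(v)$ lies in the given neighbourhood and $|p(v)| \leq 1/8$. There $\Psi' = 1 + kp$ satisfies $|\arg \Psi'| < \pi/4$, and $\partial \theta / \partial ({\rm Im}\, v) = {\rm Re}\, \Psi' \geq 7/8$. Hence the open set
$$
W = \{ v : s > S, \ |\theta| < \pi/4 \}
$$
meets the line $s = S+1$ in a non-empty open segment $J$.

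A solution starting in $W$ cannot leave it. Indeed, $\dot s = r \cos \theta \geq r/\sqrt{2}$ on $\overline{W}$, while
$$
\dot \theta = r |\Psi'| \sin (\arg \Psi' - \theta)
$$
is negative when $\theta = \pi/4$ and positive when $\theta = -\pi/4$. Along such a solution $|dv/ds| \leq \sqrt{2}$, and so
$$
\frac{d \log r}{ds} \geq 1 - 2\sqrt{2}\, |p| \geq \frac12 .
$$
Thus $\dot s \geq C e^{s/2}$ for some $C > 0$, and the forward lifetime is finite. If $s$ stayed bounded then $v$ would stay in a compact subset of $H$ and the solution could be continued. Hence $s \to +\infty$, and $z \to \infty$ by (\ref{tract}).

Since $s$ increases strictly, no point of $J$ lies on the forward trajectory of another. The points of $\phi(J)$ therefore give pairwise disjoint trajectories, which may be indexed by $\R$.
\hfill$\Box$

\end{document}
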